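# Orbit equivalence for groups with relative property (T): a short proof of analytic completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a countable group with relative property (T) over an infinite subgroup. We give a short proof of Törnquist's theorem that orbit equivalence of free ergodic actions of $\Gamma$ is complete analytic, and that isomorphism of countable abelian groups Borel reduces to it. The argument imitates the uniqueness of universal covers. It computes no cohomology group and quotes no superrigidity theorem. We also show that the classification from which the theorem was originally deduced can fail in the presence of torsion, and we prove a corrected version.

## 1. Introduction

Call a subgroup $\Lambda$ of a countable group $\Gamma$ *rigid* if the pair $(\Gamma,\Lambda)$ has relative property (T). No normality is assumed. Let $\mathrm{FE}(\Gamma)$ be the Polish space of essentially free, ergodic, measure preserving actions of $\Gamma$ on $[0,1]$ with Lebesgue measure $m$. Let $\mathrm{Ab}$ be the Polish space of abelian groups with underlying set $\mathbb N$. A set is *complete analytic* if it is analytic and every analytic subset of a Polish space is its preimage under a Borel map.

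**Theorem A.** *Let $\Gamma$ be a countable group with an infinite rigid subgroup. There is a Borel map $f:\mathrm{Ab}\to\mathrm{FE}(\Gamma)$ such that*
$$A\cong B\iff f(A),f(B)\text{ are conjugate}\iff f(A),f(B)\text{ are orbit equivalent}.$$
*Orbit equivalence and conjugacy are complete analytic subsets of $\mathrm{FE}(\Gamma)^2$.*

This is the main theorem of Törnquist [T]: it comprises both versions of his Theorem 2 and his Corollary 5.6.

The actions we use are Popa's. For a nonzero countable abelian group $A$ with dual $K=\hat A$, let $\sigma_\Gamma^A$ be the shift action of $\Gamma$ on $K^\Gamma/K$ with Haar measure, where $K$ is embedded as the constants. The core of the proof is the following.

**Theorem B.** *Let $\Gamma$ and $G$ be countably infinite groups, and suppose $\Gamma$ has an infinite rigid subgroup. If $\sigma_\Gamma^A$ and $\sigma_G^B$ are orbit equivalent, then*
$$A\oplus E\cong B\oplus F$$
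*for some finite abelian subgroups $E\le\Gamma$ and $F\le G$. In particular, $A\cong B$ if $A$ and $B$ are torsion-free, or if $\Gamma$ and $G$ are torsion-free.*

### Previous results

When $\Gamma$ has an infinite *normal* rigid subgroup, Popa [P1] distinguished the actions $\sigma^A_\Gamma$ for torsion-free $A$ by computing their first cohomology. When in addition $\Gamma$ has no nontrivial finite normal subgroup, Popa and Vaes [PV] treated all compact metrizable $K$.

Törnquist [T] approached the non-normal case through localized and reduced localized cohomology groups. He computes these and transports them along an orbit equivalence, quoting Popa's local cocycle superrigidity theorem [P2, Theorem 5.2] for each purpose. Furman [F] gave an ergodic-theoretic proof of Popa's theorem.

Later, Epstein and Törnquist [ET] proved that orbit equivalence is not Borel for many groups containing free groups. Gardella and Lupini [GL] proved this for all nonamenable groups. These proofs also use superrigidity and relative cohomology groups, together with further machinery.

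### What is new

1. **A shorter route.** An orbit equivalence lifts to an equivariant map $K^\Gamma\to L^G$, where $L=\hat B$, and equivariant lifts are unique up to a constant. Composing the lifts of the orbit equivalence and its inverse gives Theorem B. This replaces the whole theory of localized cohomology. We never have to lift an action, or to show that a lift is bijective or measure preserving.

2. **A correction.** Theorem 1 of [T], from which Theorem A is deduced there, asserts $A\cong B$ for all countably infinite abelian $A$ and $B$. This is false, even for $G=\Gamma$; see Section 6. Theorem B is a corrected statement.

The existence of lifts contains a special case of Popa's theorem, which we prove directly, following the deformation strategy of [P2] and [F]. Working with the groups $\Gamma\times K$ is an idea from [PV]. Apart from textbook facts, the only result we quote is the standard form (T) of relative property (T) stated below.

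## 2. Preliminaries and uniqueness of lifts

Maps are Borel. Equations between maps hold almost everywhere, separately for each group element.

By [J, Theorem 1.2], a subgroup $\Lambda\le\Gamma$ is rigid if and only if the following holds.

> **(T)** If $\xi_n$ are unit vectors in unitary representations $\pi_n$ of $\Gamma$, and $\|\pi_n(\gamma)\xi_n-\xi_n\|\to0$ for every $\gamma\in\Gamma$, then the convergence is uniform on $\Lambda$.

In this situation there are $\Lambda$-invariant vectors whose distance from $\xi_n$ tends to $0$: take the vector of least norm in the closed convex hull of $\pi_n(\Lambda)\xi_n$.

A finite product of Bernoulli shifts of $\Gamma$ is a Bernoulli shift. Bernoulli shifts are mixing, so every infinite subgroup of $\Gamma$ acts ergodically on them.

The group $\Gamma\times K$ acts on $K^\Gamma$ by $((\gamma,k)x)_g=kx_{\gamma^{-1}g}$. This action is free on an invariant conull set. Indeed, $K$ acts freely, and if $(\gamma,k)$ fixes $x$ with $\gamma\ne e$, then all the ratios $x_g/x_{\gamma^{-1}g}$ are equal. That event is null, because infinitely many of these ratios are independent and Haar distributed. Thus $\sigma_\Gamma^A$ is essentially free and ergodic. Its underlying space is an infinite compact group, so it is atomless.

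In the next two lemmas, $\Lambda\le\Gamma$ is infinite and $H$ is a Polish group with a compatible bi-invariant metric $d$. The group $\Gamma\times K$ is an example of such an $H$.

**Lemma 1.** *Let $P$ and $W$ be Bernoulli shifts of $\Gamma$, where $P$ may be a point. Suppose that $v:P\times W\to H$ satisfies*
$$v(\lambda p,\lambda w)=\alpha_\lambda(p)\,v(p,w)\,\beta_\lambda(p)\qquad(\lambda\in\Lambda)$$
*for some maps $\alpha_\lambda,\beta_\lambda:P\to H$. Then $v(p,w)=v(p,w_0)$ for some $w_0\in W$.*

*Proof.* The function $d(v(p,w),v(p,w'))$ on $P\times W\times W$ is $\Lambda$-invariant, hence constant. Given $\varepsilon>0$, choose a Borel set $U\subseteq H$ of diameter less than $\varepsilon$ with $\Pr(v\in U)>0$. By Cauchy–Schwarz, $v(p,w)$ and $v(p,w')$ both lie in $U$ with probability at least $\Pr(v\in U)^2$. So the constant is $0$. Now apply Fubini's theorem. ∎

**Lemma 2 (uniqueness).** *Let $X$ be a Bernoulli shift of $\Gamma$, and let $S$ be a standard Borel space with a free Borel action of $H$. Suppose that $\Phi_1,\Phi_2:X\to S$ satisfy $\Phi_2(x)\in H\Phi_1(x)$ and*
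$$\Phi_i(\lambda x)=\delta_i(\lambda)\Phi_i(x)\qquad(\lambda\in\Lambda)$$
*for some $\delta_1,\delta_2:\Lambda\to H$. Then $\Phi_2=h\Phi_1$ for a constant $h\in H$.*

*Proof.* Write $\Phi_2(x)=h(x)\Phi_1(x)$. By freeness, $h$ is Borel and $h(\lambda x)=\delta_2(\lambda)h(x)\delta_1(\lambda)^{-1}$. Apply Lemma 1 with $P$ a point. ∎

## 3. Existence of lifts

Fix an infinite rigid subgroup $\Lambda\le\Gamma$, and put
$$K=\hat A,\qquad L=\hat B,\qquad X=K^\Gamma,\qquad Y=L^G,\qquad H=G\times L.$$
Let $\Delta:X/K\to Y/L$ be an orbit equivalence. After discarding invariant null sets, $\Gamma\times K$ acts freely on $X$, $H$ acts freely on $Y$, and $\Delta$ matches the orbits of these two actions bijectively.

A *lift* of $\Delta$ is a map $\Phi:X\to Y$ that sends almost every $x$ into the $H$-orbit matched with the orbit of $x$. Since $\Delta$ preserves measure, the preimage of an $H$-invariant conull set under a lift is conull.

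**Proposition 3.** *There are a lift $\Phi$ of $\Delta$ and a continuous homomorphism $\delta:\Lambda\times K\to G\times L$ such that*
$$\Phi(sx)=\delta(s)\Phi(x)\qquad(s\in\Lambda\times K).$$

We call such a pair $(\Phi,\delta)$ an *equivariant lift over $\Lambda$*.

*Proof.* Let $\Phi_0(x)$ be the point of the coset $\Delta(Kx)$ whose coordinate at $e$ is $1$. This is a $K$-invariant lift. The equation
$$\Phi_0(\gamma x)=c(\gamma,x)\Phi_0(x)$$
defines $c:\Gamma\times X\to H$. By freeness, $c$ is a cocycle: $c(\gamma\gamma',x)=c(\gamma,\gamma'x)c(\gamma',x)$.

**Step 1: resample the coordinates.** Consider the Bernoulli shift $Z=X\times X\times[0,1]^\Gamma$. For $z=(x,\bar x,r)\in Z$ and $t\in[0,1]$, define $z^t\in X$ by
$$z^t_g=\begin{cases}\bar x_g&\text{if }r_g<t,\\ x_g&\text{otherwise.}\end{cases}$$
Each map $z\mapsto z^t$ is $\Gamma$-equivariant and measure preserving, with $z^0=x$ and $z^1=\bar x$. So $c_t(\gamma,z)=c(\gamma,z^t)$ is a cocycle on $Z$.

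For each $\gamma$, the map $t\mapsto c_t(\gamma,\cdot)$ is continuous in measure. To see this, approximate $c(\gamma,\cdot)$ in measure by a function of $n$ coordinates. Such a function takes different values at $z^s$ and $z^t$ with probability at most $n|s-t|$.

**Step 2: compare the two ends.** We find $u:Z\to H$ with
$$u(\lambda z)=c_0(\lambda,z)\,u(z)\,c_1(\lambda,z)^{-1}\qquad(\lambda\in\Lambda).\tag{1}$$

Fix $b\in B$, viewed as a character of $L$, and let $c^b_t$ be the image of $c_t$ in $G\times\mathbb T$ under $\mathrm{id}\times b$. Write $s\sim t$ if some $u:Z\to G\times\mathbb T$ satisfies
$$u(\lambda z)=c^b_s(\lambda,z)\,u(z)\,c^b_t(\lambda,z)^{-1}\qquad(\lambda\in\Lambda).$$
Multiplying and inverting solutions shows that $\sim$ is an equivalence relation on $[0,1]$. We show that its classes are open.

Identify $(g,\zeta)\in G\times\mathbb T$ with $\zeta1_g\in\ell^2(G)$. Left and right multiplications by elements of $G\times\mathbb T$ extend to unitaries of $\ell^2(G)$. Hence
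$$(\pi_{s,t}(\gamma)\xi)(\gamma z)=c^b_s(\gamma,z)\,\xi(z)\,c^b_t(\gamma,z)^{-1}$$
defines a unitary representation of $\Gamma$ on $L^2(Z,\ell^2(G))$.

Fix $s$. By Step 1, the constant function $1_e$ satisfies $\|\pi_{s,t}(\gamma)1_e-1_e\|\to0$ as $t\to s$, for every $\gamma$. By (T), for all $t$ near $s$ there is a $\pi_{s,t}(\Lambda)$-invariant $\xi$ with $\|\xi-1_e\|<1/2$.

The set of $z$ for which $\xi(z)$ has exactly one coordinate of largest modulus is $\Lambda$-invariant. It contains $\{z:\|\xi(z)-1_e\|<1/2\}$, which has positive measure, so it is conull. Keep that one coordinate of $\xi(z)$ and divide it by its modulus. The result is an element $u(z)\in G\times\mathbb T$, and $u$ witnesses $s\sim t$.

Since $[0,1]$ is connected, $0\sim1$. So the $G$-component of (1) has a solution $u_G:Z\to G$, and for every $b\in B$ the image of (1) under $b$ has a solution $u_b:Z\to\mathbb T$. The countably many functions $u_bu_{b'}/u_{b+b'}$ are $\Lambda$-invariant, hence constant almost everywhere. Choose $z_0$ at which all of them take their constant values. For almost every $z$, the map $b\mapsto u_b(z)/u_b(z_0)$ is then a character of $B$, that is, an element $u_L(z)\in L$. The map $u=(u_G,u_L)$ solves (1).

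**Step 3: make the lift $\Lambda$-equivariant.** Write $z=(x,w)$ with $w=(\bar x,r)$, and put
$$v(x,x',w)=u(x,w)\,u(x',w)^{-1}.$$
Since $c_1(\lambda,z)$ depends only on $\lambda$ and $w$, equation (1) gives
$$v(\lambda x,\lambda x',\lambda w)=c(\lambda,x)\,v(x,x',w)\,c(\lambda,x')^{-1}.$$
By Lemma 1, $v(x,x',w)=\psi(x)\psi(x')^{-1}$, where $\psi=u(\cdot,w_0)$ for a suitable $w_0$. Substituting and rearranging gives
$$\psi(\lambda x)^{-1}c(\lambda,x)\psi(x)=\psi(\lambda x')^{-1}c(\lambda,x')\psi(x').$$
As $x$ and $x'$ are independent, both sides equal a constant $\delta(\lambda)$. The lift $\Phi(x)=\psi(x)^{-1}\Phi_0(x)$ therefore satisfies $\Phi(\lambda x)=\delta(\lambda)\Phi(x)$.

**Step 4: extend to $K$.** For $k\in K$, the map $x\mapsto\Phi(kx)$ is another lift with the same $\Lambda$-equivariance. By Lemma 2, $\Phi(kx)=\delta(k)\Phi(x)$ for a constant $\delta(k)$.

Thus for each $s\in\Lambda\times K$ there is $\delta(s)\in H$ with $\Phi(sx)=\delta(s)\Phi(x)$. It is unique by freeness, so $\delta$ is a homomorphism. Finally, $\delta(k)=\psi(kx)^{-1}\psi(x)$ because $\Phi_0$ is $K$-invariant. Since $\psi(k\,\cdot)\to\psi$ in measure as $k\to1$, the homomorphism $\delta$ is continuous. ∎

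## 4. Proof of Theorem B

Let $(\Phi,\delta)$ be any equivariant lift of $\Delta$ over $\Lambda$. Let $\rho:\Lambda\times K\to G$ be the first component of $\delta$. Put
$$F=\rho(K),\qquad \Lambda'=\rho(\Lambda\times K)=\rho(\Lambda)F.$$
The abelian group $F$ is compact and discrete, hence finite.

**The subgroup $\Lambda'$ is infinite.** Otherwise $\Lambda\cap\ker\rho$ is infinite. The map $x\mapsto L\Phi(x)\in Y/L$ is invariant under this group, hence constant. Then almost all of $X/K$ lies in one $\Gamma$-orbit, which is impossible because $X/K$ is atomless.

**The subgroup $\Lambda'$ is rigid in $G$.** This is the usual induction argument; compare [T, Proposition 2.9]. Let $\omega(\gamma,x)$ be the $G$-component of the element of $H$ taking $\Phi(x)$ to $\Phi(\gamma x)$. It is a cocycle, and $\omega(\lambda,x)=\rho(\lambda)$ for $\lambda\in\Lambda$.

Let $\xi_n$ be unit vectors in representations $(\pi_n,\mathcal H_n)$ of $G$, with $\|\pi_n(g)\xi_n-\xi_n\|\to0$ for all $g$. Represent $\Gamma$ on $L^2(X,\mathcal H_n)$ by
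$$(\tilde\pi_n(\gamma)\eta)(\gamma x)=\pi_n(\omega(\gamma,x))\eta(x).$$
By dominated convergence, the constant functions $\xi_n$ satisfy the hypothesis of (T). Hence $\|\pi_n(g)\xi_n-\xi_n\|\to0$ uniformly on $\rho(\Lambda)$. Since $F$ is finite, the convergence is uniform on $\Lambda'$.

We can therefore apply Proposition 3 to $\Delta^{-1}$ and $\Lambda'$. It gives an equivariant lift
$$\Phi':Y\to X,\qquad \delta':\Lambda'\times L\to\Gamma\times K.$$

**For each $s\in\Lambda\times K$, the element $\delta'\delta(s)$ is conjugate to $s$ in $\Gamma\times K$.** We compose the two lifts, taking care with null sets. Choose a $G$-invariant conull Borel set $Y_0\subseteq Y$ such that, for every $y\in Y_0$, the point $\Phi'(y)$ lies in the orbit matched with $Hy$ and
$$\Phi'(\delta(t)y)=\delta'\delta(t)\,\Phi'(y)\qquad(t\in\Lambda\cup\{s\}).$$
The set $\{y: ly\in Y_0\text{ for almost every }l\in L\}$ is $H$-invariant, and it is conull by Fubini's theorem. So it contains $\Phi(x)$ for almost every $x$. By Fubini's theorem again, there is $l\in L$ with $l\Phi(x)\in Y_0$ for almost every $x$.

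Put $\Theta(x)=\Phi'(l\Phi(x))$. Then $\Theta(x)\in(\Gamma\times K)x$. Since $l$ is central in $H$, we have
$$\Theta(tx)=\delta'\delta(t)\,\Theta(x)\qquad(t\in\Lambda\cup\{s\}).$$
Lemma 2, applied to $\mathrm{id}_X$ and $\Theta$, gives $\Theta(x)=hx$ for a constant $h\in\Gamma\times K$. Taking $t=s$ and using freeness, we get $\delta'\delta(s)=hsh^{-1}$.

**Conclusion.** It follows that $\delta$ is injective, and that $\delta'\delta$ is the identity on the central subgroup $K$. The argument so far applies to every equivariant lift over an infinite rigid subgroup. In particular it applies to $(\Phi',\delta')$, so $\delta'$ is injective too.

Let $E$ be the projection of $\delta'(L)$ to $\Gamma$, a finite abelian group. Then $\delta'$ restricts to a continuous isomorphism of compact groups
$$F\times L=\delta(K)\,L\ \longrightarrow\ K\,\delta'(L)=E\times K.$$
Taking duals gives $A\oplus E\cong B\oplus F$. If $A$ and $B$ are torsion-free, dividing by the torsion subgroups gives $A\cong B$. If $\Gamma$ and $G$ are torsion-free, then $E$ and $F$ are trivial. ∎

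## 5. Proof of Theorem A

Below we build infinite subgroups of a fixed countable abelian group, with membership depending in a Borel way on a parameter. Listing their elements in a fixed order turns each such construction into a Borel map to $\mathrm{Ab}$.

### The actions depend on $A$ in a Borel way

For $A\in\mathrm{Ab}$ we have $\hat A\le\mathbb T^{\mathbb N}$. So $\hat A^\Gamma/\hat A$ is a closed $\Gamma$-invariant subgroup of the fixed compact group $Q=(\mathbb T^{\mathbb N})^\Gamma/\mathbb T^{\mathbb N}$. Let $\nu_A$ be its Haar measure. Each Fourier coefficient of $\nu_A$ is $1$ or $0$, according to whether a fixed finite list of linear relations holds in $A$. Hence $A\mapsto\nu_A$ is Borel.

Identify $Q$ with $[0,1]$ by a fixed Borel isomorphism. Since $\nu_A$ is atomless, $\theta_A(q)=\nu_A([0,q])$ is a measure space isomorphism from $(Q,\nu_A)$ to $([0,1],m)$; see [K, proof of 17.41]. It carries $\sigma^A_\Gamma$ to an action $a_A\in\mathrm{FE}(\Gamma)$. For intervals $I$ and $J$,
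$$m(a_A(\gamma)I\cap J)=\nu_A\{q:\theta_A(\gamma^{-1}q)\in I,\ \theta_A(q)\in J\}.$$
The measure of a section of a Borel set is jointly Borel in the parameter and the measure [K, 17.25]. So $\theta_A(q)$ is Borel in $(A,q)$, and the displayed quantity is Borel in $A$. Thus $A\mapsto a_A$ is Borel.

### Removing torsion

Shelah and Ulrich [SU] showed that isomorphism of abelian groups Borel reduces to isomorphism of torsion-free ones. Here is a direct proof, using the classical device of marking subgroups by divisibility.

Given $A\in\mathrm{Ab}$, let $V=\mathbb Z^{(\mathbb N)}$ be the free abelian group on the underlying set of $A$, and let $R$ be the kernel of the natural map $V\to A$. For a prime $p$, put $R_p=\bigcup_n p^{-n}R\le\mathbb Q^{(\mathbb N)}$. Bézout's identity gives $R_p\cap R_q=R$ for $p\ne q$. Define the torsion-free group
$$A^*=\{(v,v,v):v\in V\}+(R_2\times R_3\times R_5)\ \le\ (\mathbb Q^{(\mathbb N)})^3.$$
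The map $A\mapsto A^*$ is Borel, and $A\cong B$ implies $A^*\cong B^*$.

To recover $A$, suppose that $(v+r_2,v+r_3,v+r_5)$ lies in $\bigcap_n2^nA^*$, where $v\in V$ and $r_p\in R_p$. Its last two coordinates are infinitely $2$-divisible in $\mathbb Z[1/3]^{(\mathbb N)}$ and $\mathbb Z[1/5]^{(\mathbb N)}$ respectively, so they vanish. Hence $v\in R_3\cap R_5=R$. As $R_2$ is $2$-divisible, this shows
$$\bigcap_n2^nA^*=R_2\times0\times0.$$
The same argument applies to $3$ and $5$. Therefore
$$A^*\Big/\sum_{p\in\{2,3,5\}}\bigcap_np^nA^*\ \cong\ V/R\ \cong\ A.$$

Set $f(A)=a_{A^*}$. If $A\cong B$, then $f(A)$ and $f(B)$ are conjugate, hence orbit equivalent. If they are orbit equivalent, Theorem B gives $A^*\cong B^*$, hence $A\cong B$. This proves the first assertion of Theorem A.

### Analyticity

Conjugacy is clearly analytic. Two free actions $a$ and $b$ are orbit equivalent exactly when there is $S\in\mathrm{Aut}([0,1],m)$ such that the matrix
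$$\big(m\{x:Sa(\gamma)S^{-1}x=b(\gamma')x\}\big)_{\gamma,\gamma'\in\Gamma}$$
has all row and column sums equal to $1$. Its entries are Borel in $(S,a,b)$, because
$$m\{x:S_1x=S_2x\}=\lim_n\sum_I m(S_1^{-1}I\cap S_2^{-1}I),$$
where $I$ runs over the dyadic intervals of length $2^{-n}$. So orbit equivalence is analytic.

### Completeness

In view of $f$, it remains to show that isomorphism on $\mathrm{Ab}$ is complete analytic. This is due to Friedman and Stanley [FS]; we include a proof using the classical groups presented by trees. The set of nonempty trees $T\subseteq\mathbb N^{<\mathbb N}$ with an infinite branch is complete analytic [K, 27.1], and we reduce it to isomorphism.

Let $C$ be the abelian group generated by the nodes of $\mathbb N^{<\mathbb N}$, subject to the relations that twice a node is its parent and twice the root is $0$. By carrying towards the root, every element is a sum of distinct nodes. This expansion is unique. Indeed, any equality already holds in the group presented by some finite subtree with $n$ nodes. That group has order $2^n$, since its relation matrix is triangular with $2$'s on the diagonal.

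Let $C_T\le C$ be the subgroup generated by $T$. Put $A_T=\bigoplus_{\mathbb N}C_T$ and $D=\mathbb Z[1/2]/\mathbb Z$. We claim that
$$T\text{ has an infinite branch}\iff A_T\cong A_T\oplus D.$$

An infinite branch generates a copy of $D$ in $C_T$. It is divisible, hence a direct summand. So $A_T$ has $\bigoplus_{\mathbb N}D$ as a summand, and $A_T\cong A_T\oplus D$.

If $T$ has no infinite branch, its nodes have ordinal ranks that strictly increase towards the root. For nonzero $x\in C_T$, let $r(x)$ be the least rank of a node in the expansion of $x$. Every node in the expansion of $2x$ is a proper ancestor of a node in that of $x$. So $r(2x)>r(x)$ whenever $2x\ne0$. There is therefore no sequence of nonzero elements with $x_n=2x_{n+1}$ for all $n$. Hence every homomorphism $D\to C_T$ is zero, and $D$ does not embed in $A_T$.

This proves the claim. The Borel map $T\mapsto(f(A_T),f(A_T\oplus D))$ now shows that both orbit equivalence and conjugacy are complete analytic. ∎

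## 6. The finite summands in Theorem B are necessary

This section is not needed for Theorem A.

**Proposition 4.** *Let $E=\mathbb Z/4$ and $F=(\mathbb Z/2)^2$, and put*
$$\Gamma=\mathrm{SL}_3(\mathbb Z)\times\bigoplus_{\mathbb N}(E\oplus F),\qquad A=\mathbb Z\oplus F,\qquad B=\mathbb Z\oplus E.$$
*Then $\Gamma$ has an infinite normal rigid subgroup and $A\not\cong B$, but $\sigma_\Gamma^A$ and $\sigma_\Gamma^B$ are orbit equivalent.*

*Proof.* The group $\mathrm{SL}_3(\mathbb Z)$ has property (T), and $B$ has an element of order $4$ while $A$ does not. Since $\Gamma\times E\cong\Gamma\cong\Gamma\times F$, it suffices to show that $\sigma^A_{\Gamma\times E}$ and $\sigma^B_{\Gamma\times F}$ are orbit equivalent.

Here $K=\mathbb T\times F$ and $L=\mathbb T\times E$. Identify both $E\times K$ and $F\times L$ with $M=\mathbb T\times E\times F$.

The action of $M=E\times K$ on $K^E$ is essentially free. For if a nontrivial $(g,k)$ fixes $x$, then $g\ne e$ and $k^4=1$. This forces $x_e^4=x_{g^{-1}}^4$, which is a null event. The orbits are also null. Choosing a Borel transversal for this compact group action therefore identifies $K^E$ with $M\times[0,1]$ as a measure preserving $M$-space. The same holds for $L^F$. Consequently
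$$X=K^{\Gamma\times E}=(K^E)^\Gamma\qquad\text{and}\qquad Y=L^{\Gamma\times F}=(L^F)^\Gamma$$
are isomorphic $(\Gamma\times M)$-spaces. In particular, $X/M\cong Y/M$ as $\Gamma$-spaces.

The map $X/K\to X/M$ is the quotient by an essentially free action of the four-element group $E$. Hence $X/K\cong(X/M)\times\{1,2,3,4\}$, with uniform measure on the last factor. Two points lie in the same $(\Gamma\times E)$-orbit exactly when their first coordinates lie in the same $\Gamma$-orbit. The $(\Gamma\times F)$-orbits on $Y/L$ have the same description over $Y/M$. So the two actions are orbit equivalent. ∎

This contradicts Theorem 1 of [T]. The proof of Lemma 4.2 there applies Lemma 4.1 to a lifted action without checking the hypothesis that its infinite subgroups act ergodically. As shown above, the conclusions of [T] stated in Theorem A remain true.

## References

- **[ET]** I. Epstein and A. Törnquist, *The Borel complexity of von Neumann equivalence*, arXiv:1109.2351.
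- **[F]** A. Furman, *On Popa's cocycle superrigidity theorem*, Int. Math. Res. Not. (2007); arXiv:math/0608364.
- **[FS]** H. Friedman and L. Stanley, *A Borel reducibility theory for classes of countable structures*, J. Symbolic Logic 54 (1989), 894–914.
- **[GL]** E. Gardella and M. Lupini, *The complexity of conjugacy, orbit equivalence, and von Neumann equivalence of actions of nonamenable groups*, arXiv:1708.01327.
- **[J]** P. Jolissaint, *On property (T) for pairs of topological groups*, Enseign. Math. 51 (2005), 31–45.
- **[K]** A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- **[P1]** S. Popa, *Some computations of 1-cohomology groups and construction of non-orbit-equivalent actions*, J. Inst. Math. Jussieu 5 (2006), 309–332.
- **[P2]** S. Popa, *Cocycle and orbit equivalence superrigidity for malleable actions of w-rigid groups*, Invent. Math. 170 (2007), 243–295.
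- **[PV]** S. Popa and S. Vaes, *Strong rigidity of generalized Bernoulli actions and computations of their symmetry groups*, Adv. Math. 217 (2008), 833–872.
- **[SU]** S. Shelah and D. Ulrich, *Torsion-free abelian groups are consistently $a\Delta^1_2$-complete*, arXiv:1804.08152.
- **[T]** A. Törnquist, *Localized cohomology and some applications of Popa's cocycle superrigidity theorem*, Israel J. Math. 181 (2011), 327–346. Statements and numbering refer to arXiv:0711.0158.
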